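\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dirichlet}{Dirichlet's Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\tA}{{}^{t}\!A}
\newcommand{\wD}{\widehat{D}_{m,n}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Dirichlet non-improvable affine forms]{A short proof of the Hausdorff
measure laws for Dirichlet non-improvable affine forms}
\author{Claude}
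\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Kim determined the Hausdorff measure of the set of systems of affine
forms $\bq\mapsto A\bq+\bb$ that are not $\psi$-Dirichlet, both when $\bb$
varies and when $\bb$ is fixed. We give a short, self-contained proof of both
theorems, with no additional hypothesis on $\psi$. The main step obtains the
required ubiquity from the transference principle and two union bounds, in the
same way for all dimensions. The proof uses no homogeneous dynamics, no counting
of coprime vectors and no correlation estimate, and it assumes no earlier metric
theorem of Diophantine approximation.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m,n\ge1$ and identify the space $M_{m,n}(\R)$ of real $m\times n$
matrices with $\R^{mn}$. We write $\|\cdot\|$ for the supremum norm and
$\|\cdot\|_\Z$ for the corresponding distance to the integer lattice. The
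questions considered here go back to the following result.

\begin{dirichlet}
If $A\in M_{m,n}(\R)$ and $T>1$, then some nonzero $\bq\in\Z^n$ satisfies
$\|A\bq\|_\Z^m\le 1/T$ and $\|\bq\|^n<T$.
\end{dirichlet}

Suppose that $1/T$ is replaced by a smaller function. If solutions are required
only for an unbounded set of $T$, the size of the resulting set of matrices is
given by the Khintchine--Groshev theorem and by its Hausdorff measure version,
due to Jarn\'ik and to Dickinson and Velani \cite{DV97}. If solutions are
required for all large $T$, the problem is called uniform. Zero-one laws for it
were found much later; see \cite{KW18} for $m=n=1$ and \cite{SY26} for higher
dimensions.

Our subject is the uniform problem for affine forms. Let
$\psi:[T_0,\infty)\to(0,\infty)$ be non-increasing, where $T_0\ge1$. A pair
$(A,\bb)\in M_{m,n}(\R)\times\R^m$ is called \emph{$\psi$-Dirichlet} if, for
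every sufficiently large $T$, some $\bq\in\Z^n$ (possibly zero) satisfies
\[
\|A\bq+\bb\|_\Z^m<\psi(T)\quad\text{and}\quad\|\bq\|^n<T .
\]
Let $\wD(\psi)^c$ be the set of pairs in $[0,1]^{mn+m}$ that are not
$\psi$-Dirichlet. For $\bb\in\R^m$, let $\wD^{\bb}(\psi)^c$ be the set of
$A\in[0,1]^{mn}$ for which $(A,\bb)$ is not $\psi$-Dirichlet. Kleinbock and
Wadleigh \cite{KW19} proved that $\wD(\psi)^c$ has zero or full Lebesgue measure
according as $\sum_q 1/(\psi(q)q^2)$ converges or diverges. Kim and Kim
\cite[Theorems 1.3 and 1.4]{KK22} extended this to Hausdorff measures and to
fixed $\bb$. To state their results, put
\[
\Sigma_\psi(s):=\sum_{q\ge T_0}\frac{1}{\psi(q)q^2}
\left(\frac{q^{1/n}}{\psi(q)^{1/m}}\right)^{mn-s}\qquad(s\le mn).
\]

\begin{thm}[Doubly metric case]\label{thm1}
Let $\psi$ be non-increasing and $0\le s\le mn+m$. Then
\[
\cH^s\big(\wD(\psi)^c\big)=
\begin{dcases}
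0&\text{if }\Sigma_\psi(s-m)<\infty,\\
\cH^s([0,1]^{mn+m})&\text{if }\Sigma_\psi(s-m)=\infty\text{ and }\psi(T)\to0.
\end{dcases}
\]
\end{thm}

\begin{thm}[Singly metric case]\label{thm2}
Let $\psi$ be non-increasing, $\bb\in\R^m$ and $0\le s\le mn$. Then
\[
\cH^s\big(\wD^{\bb}(\psi)^c\big)=
\begin{dcases}
0&\text{if }\Sigma_\psi(s)<\infty,\\
\cH^s([0,1]^{mn})&\text{if }\Sigma_\psi(s)=\infty,\ \psi(T)\to0
\text{ and }\bb\notin\Z^m.
\end{dcases}
\]
\end{thm}

In \cite{KK22} the convergent part is proved on the space of lattices, using
Siegel's formula and a weak-$L^1$ estimate. For the divergent part, the
transference principle reduces the problem to making $\|\tA\bx\|_\Z$ small with
integer vectors $\bx$ for which $\|\bb\cdot\bx\|_\Z$ is bounded below. We keep
this reduction. The main difficulty is then to show that the planes
$\{A:\tA\bx=\by\}$ coming from these restricted $\bx$ are ubiquitous. In
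\cite{KK22} this is done by a variance estimate when $m\ge2$. When $m=1$ it is
done by a long count of close pairs of rational points, with separate arguments
for $n=2$ and $n>2$. The ubiquity theorem of \cite{BV09} and a measure
constructed in \cite{AB18} complete the proofs.

Bakhtawar and Simmons \cite{BS23} extended the theorems to more general dimension
functions. He \cite{He25} proved a weighted singly metric law under the extra
assumption $\psi(T)\ge\lambda\psi(2T)$ for some $\lambda>1$. He obtains the
convergent part directly from transference, as we do. His divergent part uses
quasi-independence, the distribution of $\varphi(u)/u$, a zero-one law and a mass
transference principle. Moshchevitin and Neckrasov \cite{MN25} and Neckrasov
\cite{Nec25} gave short deductions of the Kleinbock--Wadleigh theorem from
transference and the Khintchine--Groshev theorem. These concern Lebesgue measure
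with $\bb$ varying.

The observation behind our proof is that the restricted vectors $\bx$ need not be
counted, because transference produces them. For a small constant $\theta$, a
union bound shows that for most $A$ the system $\|A\bq+\bb\|_\Z\ll 1/X$,
$\|\bq\|<\theta X^{m/n}$ has no solution. Transference turns this into a vector
$\bx$ with
\[
\|\bx\|\le X,\qquad\|\tA\bx\|_\Z\ll X^{-m/n},\qquad\|\bb\cdot\bx\|_\Z\ge1/6 .
\]
A second union bound shows that $\|\bx\|\gg X$ for most $A$, and this is
ubiquity (Proposition \ref{ubiq}). We pass from ubiquity to full Lebesgue measure
by looking at the distance to the exceptional set (Proposition \ref{full}), and
then to Hausdorff measure by mass transference. Theorem \ref{thm1} follows from
Theorem \ref{thm2} by slicing.

The transference, mass transference and slicing lemmas are known. We include
short proofs of them, so that beyond basic measure theory the paper relies only
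on Poisson summation and Lebesgue's differentiation theorem.

Section \ref{sec2} contains these lemmas and the notation. The convergent part of
both theorems is proved in Section \ref{sec3} and the divergent part in Section
\ref{sec4}. Section \ref{sec5} has some final remarks.

\section{Preliminaries}\label{sec2}

Throughout, we put
\[
d=m+n,\qquad \ell=(m-1)n,\qquad I=[0,1]^{mn}.
\]
All distances are taken in the supremum norm, and $B(z,r)$ is the closed ball.
For a set $R$ we write $\Delta(R,r)=\bigcup_{z\in R}B(z,r)$. Lebesgue measure is
denoted by $|\cdot|$. Implied constants depend only on $m,n,s$ unless we say
otherwise.

\subsection{Hausdorff measure and auxiliary lemmas}

Recall that $\cH^s(E)$ is the limit, as $\eps\to0$, of the infimum of
$\sum_j\diam(U_j)^s$ over countable covers of $E$ by sets of diameter at most
$\eps$. On $\R^N$ the measure $\cH^N$ is a multiple of Lebesgue measure, and
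$\cH^s([0,1]^N)=\infty$ for $s<N$. The definition gives the Hausdorff--Cantelli
lemma: if $\sum_j\diam(U_j)^s<\infty$, then $\cH^s(\limsup U_j)=0$. We also need
a standard fact about slices (compare \cite[Theorem 7.7]{Mat95}).

\begin{lem}\label{slice}
Let $s\ge0$, and let $E\subset\R^{mn}\times\R^m$ satisfy $\cH^{s+m}(E)<\infty$.
Then $E^{\bb}=\{A:(A,\bb)\in E\}$ has $\cH^s(E^{\bb})<\infty$ for almost every
$\bb$.
\end{lem}

\begin{proof}
For each $N$, cover $E$ by cubes $U_j\times V_j$ of side $0<u_j\le1/N$ with
$\sum_ju_j^{s+m}\le C$, where $C$ does not depend on $N$. The function
$g_N=\sum_ju_j^s\mathbf{1}_{V_j}$ has integral at most $C$, and
$\cH^s(E^{\bb})\le\liminf_Ng_N(\bb)$. Apply Fatou's lemma.
\end{proof}

The next lemma is the only Diophantine measure estimate in the paper.

\begin{lem}\label{union}
For $Q,\delta>0$ and $\bb\in\R^m$, with $\bq$ ranging over $\Z^n$ and $\bx$ over
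$\Z^m$,
\begin{align*}
\big|\{A\in I:\|A\bq+\bb\|_\Z\le\delta\text{ for some }0<\|\bq\|\le Q\}\big|
&\le(3Q)^n(2\delta)^m,\\
\big|\{A\in I:\|\tA\bx\|_\Z\le\delta\text{ for some }0<\|\bx\|\le Q\}\big|
&\le(3Q)^m(2\delta)^n.
\end{align*}
\end{lem}

\begin{proof}
There are at most $(3Q)^n$ vectors $\bq$ in the given range. For each of them,
$A\bq$ is uniformly distributed modulo $\Z^m$ as $A$ ranges over $I$. This gives
the first bound, and the second follows by transposing.
\end{proof}

\subsection{Dyadic scales and transference}

For $Q,\delta>0$, consider the closed set
\[
E(Q,\delta):=\{(A,\bb):\|A\bq+\bb\|_\Z\ge\delta
\text{ for all }\bq\in\Z^n\text{ with }\|\bq\|<Q\}.
\]
For integers $k$ with $2^{kn}\ge T_0$, put
\[
\delta_k:=\psi(2^{kn})^{1/m},\qquad r_k:=2^{-k}\delta_k .
\]
Then $r_{k+1}\le r_k/2$. We have
\begin{equation}\label{sandwich}
\limsup_{k\to\infty}E(2^k,\delta_k)\subset
\{(A,\bb)\text{ not $\psi$-Dirichlet}\}\subset
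\limsup_{k\to\infty}E(2^{k-1},\delta_k).
\end{equation}
For the first inclusion take $T=2^{kn}$. For the second, choose $k$ with
$2^{(k-1)n}\le T\le2^{kn}$ and use the monotonicity of $\psi$.

\begin{lem}\label{series}
For $s\le mn$, the series $\Sigma_\psi(s)$ converges if and only if
$\sum_k\delta_k^{-d}r_k^{s-\ell}$ converges. In particular,
$\Sigma_\psi(s)=\infty$ for $s\le\ell$.
\end{lem}

\begin{proof}
The $q$th term $a(q)$ of $\Sigma_\psi(s)$ is a power of $q$ times a
non-decreasing function. Hence $a(2^{kn})\ll a(q)\ll a(2^{(k+1)n})$ for
$2^{kn}\le q<2^{(k+1)n}$, and $\Sigma_\psi(s)$ converges if and only if
$\sum_k2^{kn}a(2^{kn})$ does. Finally,
\[
2^{kn}a(2^{kn})=\delta_k^{-m}2^{-kn}r_k^{s-mn}=\delta_k^{-d}r_k^{s-\ell}.
\]
For $s\le\ell$ these terms are non-decreasing in $k$.
\end{proof}

The following is a form of the classical inhomogeneous transference theorem
\cite[Chapter V, Theorem XVII]{Cas57}. Proving such results by Poisson summation
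is a familiar technique; see Banaszczyk \cite{Ban93}.

\begin{lem}[Transference]\label{transfer}
There is a constant $K=K(d)\ge1$ with the following property. For $Q,\delta>0$
and a pair $(A,\bb)$, consider the system
\begin{equation}\label{dual}
\|\bx\|\le C/\delta,\qquad\|\tA\bx\|_\Z\le C/Q,\qquad\|\bb\cdot\bx\|_\Z\ge1/6
\end{equation}
in $\bx\in\Z^m$.
\begin{enumerate}
\item If \eqref{dual} is solvable with $C=1/(7d)$, then $(A,\bb)\in E(Q,\delta)$.
\item If $(A,\bb)\in E(Q,\delta)$, then \eqref{dual} is solvable with $C=K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\|\bq\|<Q$ and $\|A\bq+\bb\|_\Z<\delta$. The identity
$\bb\cdot\bx=\bx\cdot(A\bq+\bb)-\tA\bx\cdot\bq$ gives
$\|\bb\cdot\bx\|_\Z\le mC+nC=1/7$, a contradiction.

(2) Consider the following lattice in $\R^d$ and its dual:
\begin{align*}
\Lambda&=\{(\delta^{-1}(A\bq-\bp),\,Q^{-1}\bq):\bp\in\Z^m,\ \bq\in\Z^n\},\\
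\Lambda^*&=\{(\delta\bx,\,Q(\by-\tA\bx)):\bx\in\Z^m,\ \by\in\Z^n\}.
\end{align*}
Put $\bv=(\delta^{-1}\bb,0)$. By hypothesis, $\bv+\Lambda$ misses $(-1,1)^d$. We
must find $\xi\in\Lambda^*$ with $\|\xi\|\le K$ and $\|\xi\cdot\bv\|_\Z\ge1/6$.

Fix a smooth even function $g\ge0$ supported in $B(0,1/(6d))$ with $\int g=2$,
and let $f=g*g$. Then $f$ is supported in $(-1,1)^d$. Its Fourier transform
$\hat f=\hat g^2$ is nonnegative, decays rapidly, and is at least $1$ on
$B(0,1)$. Let $N=\#(\Lambda^*\cap B(0,1))\ge1$. Taking differences shows that any
cube of side $1$ contains at most $N$ points of $\Lambda^*$. Hence there is
$K\ge1$, depending only on $f$, such that
\[
\sum_{\xi\in\Lambda^*,\ \|\xi\|>K}\hat f(\xi)\le N/4 .
\]
If the required $\xi$ does not exist, then $\cos(2\pi\,\xi\cdot\bv)\ge1/2$ for
all $\xi\in\Lambda^*\cap B(0,K)$. Poisson summation then gives the contradiction
\[
0=\operatorname{covol}(\Lambda)\sum_{\bw\in\Lambda}f(\bv+\bw)
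=\sum_{\xi\in\Lambda^*}\hat f(\xi)\cos(2\pi\,\xi\cdot\bv)
\ge\frac N2-\frac N4 .\qedhere
\]
\end{proof}

\subsection{Mass transference}

We use a case of the mass transference principle, which is due to Beresnevich and
Velani \cite{BV06} for balls and to Allen and Beresnevich \cite{AB18} in the
general form for planes. Instead of building a mass distribution, the proof below
finds a point that escapes a given cover. This is in the spirit of Falconer's
work on large intersections \cite{Fal94} and of Eriksson-Bique's approach to mass
transference \cite{EB22}. In this lemma $(r_k)$ is any positive sequence tending
to $0$.

\begin{lem}[Mass transference]\label{mtp}
Let $\ell<s<mn$ and $t_k=r_k^{(s-\ell)/n}$. Let each $R_k\subset\R^{mn}$ be a
union of $\ell$-dimensional affine planes. If almost every point of $I$ lies in
$\limsup\Delta(R_k,t_k)$, then $W=I\cap\limsup\Delta(R_k,r_k)$ satisfies
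$\cH^s(W)=\infty$.
\end{lem}

\begin{proof}
Write $D=mn=\ell+n$, and suppose that $\cH^s(W)<\infty$. Since $s<D$, we can
cover $W$ by countably many balls $U_j=B(z_j,u_j)$, $u_j>0$, with
$\sum_ju_j^s<\infty$ and $\sum_j(4u_j)^D<1$. Call a ball $B\subset I$ of radius
$r$ \emph{light} if
\[
\sum_{j:\,U_j\cap B\ne\varnothing}(2u_j/r)^D<1 .
\]
Thus $I$ itself is light.

\smallskip
\noindent\textbf{Claim.} \emph{Every light ball $B$ contains, for arbitrarily
large $k$, a light ball of radius $r_k$ centered on $R_k$.}
\smallskip

The claim yields a nested sequence of light balls whose radii tend to $0$ and
whose common point lies in $W$. Some $U_j$ contains this point, and so meets all
of these balls. Lightness forces $2u_j$ to be smaller than all their radii, which
is impossible.

To prove the claim, let $\nu$ be the finite measure obtained by placing mass
$u_j^s$ at each $z_j$. It is singular, so by Lebesgue's differentiation theorem
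\cite[Chapter 7]{Rud87} almost every $z$ satisfies
\begin{equation}\label{singular}
\nu(B(z,t))=o(t^D)\qquad(t\to0).
\end{equation}
Since $B$ is light, the doubled balls $B(z_j,2u_j)$ with
$U_j\cap B\ne\varnothing$ have total volume less than $|B|$. We may therefore
choose an interior point $z$ of $B$ that lies in none of them, satisfies
\eqref{singular}, and belongs to $\Delta(R_k,t_k)$ for infinitely many $k$.

Take such a $k$, and write $r=r_k$ and $t=t_k$. For large $k$ we have $r\le t$
and $B(z,3t)\subset B$. If $U_j$ meets $B(z,3t)$, then
$2u_j<\|z-z_j\|\le3t+u_j$, and hence $z_j\in B(z,6t)$. Choose a plane
$P\subset R_k$ and a point $p\in P\cap B(z,t)$. Let $Y$ be a maximal
$r$-separated subset of $P\cap B(p,t)$. Then $\#Y\gg(t/r)^\ell$, and the balls
$B(y,r)$, $y\in Y$, lie in $B(z,3t)$. Each $U_j$ meets
$\ll\max(1,2u_j/r)^\ell$ of them.

Suppose that none of these balls is light. Then for each $y\in Y$,
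\[
1\le\sum_{j:\,U_j\cap B(y,r)\ne\varnothing}\min(1,2u_j/r)^D .
\]
Sum over $y$, and use $\max(1,a)^\ell\min(1,a)^D\le a^s$ for $a>0$. This gives
\[
(t/r)^\ell\ll\sum_{j:\,z_j\in B(z,6t)}(u_j/r)^s=r^{-s}\nu(B(z,6t)).
\]
Thus $\nu(B(z,6t))\gg t^\ell r^{s-\ell}=t^D$, which contradicts \eqref{singular}
when $k$ is large.
\end{proof}

\section{Proof of the convergent part}\label{sec3}

As in \cite{KK22}, we count covering cubes by comparing volumes. For $C>0$, let
\[
S_k(C):=\{A\in I:\|\tA\bx\|_\Z\le C2^{-k}
\text{ for some }\bx\in\Z^m\text{ with }0<\|\bx\|\le K/\delta_k\}.
\]
By \eqref{sandwich} and Lemma \ref{transfer}(2), for every $\bb\in\R^m$,
\begin{equation}\label{cover}
\wD^{\bb}(\psi)^c\subset\limsup_{k\to\infty}S_k(2K).
\end{equation}
For large $k$, divide $I$ into equal cubes of side between $r_k/2$ and $r_k$.
Moving $A$ by at most $r_k$ changes $\tA\bx$ by at most
$mr_k\|\bx\|\le mK2^{-k}$. So every cube that meets $S_k(2K)$ is contained in
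$S_k((m+2)K)$. By Lemma \ref{union}, the latter set has measure
$\ll\delta_k^{-m}2^{-kn}=\delta_k^{-d}r_k^n$. Therefore $S_k(2K)$ is covered by
$\ll\delta_k^{-d}r_k^{-\ell}$ cubes of side at most $r_k$.

\begin{proof}[Proof of the convergent part of Theorems \ref{thm1} and \ref{thm2}]
If $\Sigma_\psi(s)<\infty$, then $\sum_k\delta_k^{-d}r_k^{s-\ell}<\infty$ by
Lemma \ref{series}. The Hausdorff--Cantelli lemma and \eqref{cover} give
$\cH^s(\wD^{\bb}(\psi)^c)=0$.

The sets $S_k(2K)$ do not depend on $\bb$, so
$\wD(\psi)^c\subset\limsup\big(S_k(2K)\times[0,1]^m\big)$. The $k$th product is
covered by $\ll\delta_k^{-d}r_k^{-\ell-m}$ cubes of side at most $r_k$. In the
same way, $\Sigma_\psi(s-m)<\infty$ implies $\cH^s(\wD(\psi)^c)=0$.
\end{proof}

\section{Proof of the divergent part}\label{sec4}

\subsection{Ubiquity from transference}

Fix $\bb\in\R^m\setminus\Z^m$. For $X>0$, define the resonant set
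\[
R(X):=\bigcup_{\substack{\bx\in\Z^m,\ \|\bx\|\le X\\ \|\bb\cdot\bx\|_\Z\ge1/6}}
\{A\in M_{m,n}(\R):\tA\bx\in\Z^n\}.
\]
It is a locally finite union of $\ell$-dimensional affine planes. For
$\bv\in\R^n$, let $[\bv]_i$ be the $m\times n$ matrix whose $i$th row is $\bv$
and whose other rows vanish.

The next proposition replaces the counting arguments of \cite[Section 4.3]{KK22}.
Discarding vectors of small height is a standard step in proofs of ubiquity
\cite{BDV06}. Transference was used by T.~Kim \cite{Kim23} to obtain ubiquity in
a different problem, where $A$ is fixed and $\bb$ varies.

\begin{prop}\label{ubiq}
For every $\eps>0$ there is $L>0$ such that the following holds for all
$X\ge K/\|\bb\|_\Z$. For every $A\in I$ outside a Borel set of measure at most
$\eps$, there are $1\le i\le m$ and $\bv\in\R^n$ with
\[
A+[\bv]_i\in R(X)\quad\text{and}\quad\|\bv\|\le LX^{-d/n}.
\]
\end{prop}

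\begin{proof}
Let $\theta,\eta>0$, and put $\delta=K/X$ and $Q=\theta X^{m/n}$. Discard the
matrices $A\in I$ for which
\begin{itemize}
\item $\|A\bq+\bb\|_\Z\le\delta$ for some $\bq\in\Z^n$ with $0<\|\bq\|\le Q$, or
\item $\|\tA\bx\|_\Z\le K/Q$ for some $\bx\in\Z^m$ with $0<\|\bx\|\le\eta X$.
\end{itemize}
By Lemma \ref{union}, the discarded set has measure at most
\[
(3\theta)^n(2K)^m+(3\eta)^m(2K/\theta)^n .
\]
Choose first $\theta$ and then $\eta$, independently of $X$, so that this is at
most $\eps$.

Let $A$ be one of the remaining matrices. Since $\|\bb\|_\Z\ge\delta$, the
inequality $\|A\bq+\bb\|_\Z\ge\delta$ holds for $\bq=0$ as well, so
$(A,\bb)\in E(Q,\delta)$. Lemma \ref{transfer}(2) gives $\bx\in\Z^m$ and
$\by\in\Z^n$ with
\[
\|\bx\|\le X,\qquad\|\tA\bx-\by\|\le K/Q,\qquad\|\bb\cdot\bx\|_\Z\ge1/6 .
\]
Here $\bx\ne0$. As $A$ was not discarded, $|x_i|>\eta X$ for some $i$. Put
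$\bv=(\by-\tA\bx)/x_i$. Then ${}^t(A+[\bv]_i)\bx=\by$, so $A+[\bv]_i\in R(X)$,
and $\|\bv\|\le K/(Q\eta X)=K(\theta\eta)^{-1}X^{-d/n}$.
\end{proof}

\subsection{From ubiquity to full measure}

Statements like the next one are usually derived from quasi-independence
estimates, as in \cite{BDV06,BV09}. We argue directly. Each scale forces a shell
of definite volume around the exceptional set, and the shells hardly overlap.
Comparable reasoning is familiar from the study of porous sets \cite{KR97}.

\begin{prop}\label{full}
Let $X_k\to\infty$, and let $t_k>0$ satisfy $t_{k+1}\le\lambda t_k$ for some
$\lambda<1$. If $\sum_kX_k^dt_k^n=\infty$, then almost every $A\in I$ lies in
$\limsup\Delta(R(X_k),t_k)$.
\end{prop}

\begin{proof}
Suppose not. Then for some $k_0$ the Borel set
\[
F=I\setminus\bigcup_{k\ge k_0}\Delta(R(X_k),t_k)
\]
has positive measure. Consider the shells
\[
H_k=\{A\in M_{m,n}(\R):t_k/4\le\dist(A,F)\le3t_k/4\}.
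\]
They all lie in one bounded set, and $H_k\cap H_{k+j}=\varnothing$ as soon as
$\lambda^j<1/3$. Hence $\sum_k|H_k|<\infty$.

Apply Proposition \ref{ubiq} with $\eps=|F|/2$, and put $\rho_k=LX_k^{-d/n}$. For
each large $k$ we get a Borel set $F_k\subset F$ with $|F_k|\ge|F|/2$ such that
every $A\in F_k$ satisfies $A+[\bv]_i\in R(X_k)$ for some $i$ and some
$\|\bv\|\le\rho_k$.

Fix such $A$, $i$ and $\bv$. The function $\dist(\cdot,F)$ is $1$-Lipschitz,
vanishes at $A$, and is at least $t_k$ at $A+[\bv]_i$. So $t_k\le\rho_k$, and the
function equals $t_k/2$ at $A+[\tau\bv]_i$ for some $0<\tau<1$. Every
$\bw\in B(\tau\bv,t_k/4)$ then satisfies $\|\bw\|\le2\rho_k$ and
$A+[\bw]_i\in H_k$. Consequently, for all $A\in F_k$,
\[
(t_k/2)^n\le\sum_{i=1}^m\int_{\|\bw\|\le2\rho_k}
\mathbf{1}_{H_k}(A+[\bw]_i)\,d\bw .
\]
Integrating over $A\in F_k$ and using the translation invariance of Lebesgue
measure, we obtain
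\[
(t_k/2)^n\,|F|/2\le m(4\rho_k)^n|H_k| .
\]
That is, $X_k^dt_k^n\le 2m(8L)^n|H_k|/|F|$ for all large $k$. Summing over $k$
contradicts the hypothesis.
\end{proof}

\subsection{Completion of the proofs}

From now on we assume that $\psi(T)\to0$.

\begin{proof}[Proof of the divergent part of Theorem \ref{thm2}]
Put $X_k=1/(7dm\delta_k)$ and $R_k=R(X_k)$, so that $X_k\to\infty$. If
$A\in\Delta(R_k,r_k)$, then some $\bx\in\Z^m$ satisfies
\[
\|\bx\|\le X_k\le\frac1{7d\delta_k},\qquad
\|\tA\bx\|_\Z\le mX_kr_k=\frac{2^{-k}}{7d},\qquad
\|\bb\cdot\bx\|_\Z\ge\frac16 .
\]
By Lemma \ref{transfer}(1), $(A,\bb)\in E(2^k,\delta_k)$. Thus
\eqref{sandwich} gives
\[
W:=I\cap\limsup_{k\to\infty}\Delta(R_k,r_k)\subset\wD^{\bb}(\psi)^c,
\]
and it suffices to show that $\cH^s(W)=\cH^s(I)$.

Suppose first that $\ell<s\le mn$, and put $t_k=r_k^{(s-\ell)/n}$. Then
$t_{k+1}\le2^{-(s-\ell)/n}t_k$. By Lemma \ref{series},
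\[
\sum_kX_k^dt_k^n=(7dm)^{-d}\sum_k\delta_k^{-d}r_k^{s-\ell}=\infty .
\]
By Proposition \ref{full}, almost every point of $I$ lies in
$\limsup\Delta(R_k,t_k)$. If $s=mn$, then $t_k=r_k$, and so $W$ has full measure.
If $s<mn$, then $\cH^s(W)=\infty$ by Lemma \ref{mtp}.

For $0\le s\le\ell$ we use the resonant planes themselves, as in \cite{KK22}.
Choose $i$ with $b_i\notin\Z$. The multiples of $b_i$ are equidistributed in a
nontrivial closed subgroup of $\R/\Z$, so $\|hb_i\|_\Z\ge1/6$ for infinitely many
positive integers $h$. For such $h$, let $\bx$ be $h$ times the $i$th basis
vector. It shows that every matrix with $i$th row in $h^{-1}\Z^n$ lies in $R_k$
for all large $k$. Therefore $W$ contains infinitely many disjoint
$\ell$-dimensional unit cubes (points, if $\ell=0$). So $\cH^\ell(W)=\infty$, and
hence $\cH^s(W)=\infty$.
\end{proof}

\begin{proof}[Proof of the divergent part of Theorem \ref{thm1}]
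Assume that $\Sigma_\psi(s-m)=\infty$, and consider the Borel set
\[
E=[0,1]^{mn+m}\cap\limsup_{k\to\infty}E(2^k,\delta_k)\subset\wD(\psi)^c .
\]
For $\bb\in[0,1]^m\setminus\Z^m$, the slice $E^{\bb}$ contains the set $W$ of the
preceding proof. If $s=mn+m$, these slices have full measure in $I$, and Fubini's
theorem shows that $E$ has full measure. If $m\le s<mn+m$, they have infinite
$\cH^{s-m}$-measure, and Lemma \ref{slice} gives $\cH^s(E)=\infty$. Since
$\Sigma_\psi(0)=\infty$ always holds, we have in particular $\cH^m(E)=\infty$.
This implies $\cH^s(E)=\infty$ for $0\le s<m$.
\end{proof}

\section{Concluding remarks}\label{sec5}

\subsection{The hypotheses}
Neither continuity nor strict monotonicity of $\psi$ was used. The assumption
$\psi(T)\to0$ served only to ensure that $X_k\to\infty$. In Proposition
\ref{ubiq}, the assumption $\bb\notin\Z^m$ is needed only to exclude the solution
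$\bq=0$, and the constant $L$ does not depend on $\bb$.

\subsection{The Kleinbock--Wadleigh theorem}
The proof of the divergent part of Theorem \ref{thm1} in \cite{KK22} quotes
\cite{KW19} for the case $s=mn+m$. Here that case is proved along with the
others. Since $\Sigma_\psi(mn)<\infty$ whenever $\psi$ does not tend to $0$, the
zero-one law of \cite{KW19} is recovered for every non-increasing $\psi$.

\subsection{Weights}
We have treated only the unweighted problem. With weights, the natural
neighborhoods of the resonant planes have different widths in different
directions, and Lemma \ref{mtp} no longer applies as it stands. It would be
interesting to know whether the present method can remove the decay assumption
from the theorem of He \cite{He25}.

\end{document}
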